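# Convergence law of the multiconfigurational time-dependent Hartree method for trapped Hubbard lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the multiconfigurational time-dependent Hartree method for indistinguishable particles (MCTDH-X) converges with the number $M$ of orbitals. We consider $N$ bosons with contact interactions in a harmonically trapped $d$-dimensional lattice. The error in the ground-state energy and the $M$-th natural occupation both behave as $\exp[-(\kappa+o(1))\Lambda(M)]$, where $\Lambda(M)=\frac2d(d!M)^{1/d}\ln M$. For $N=2$ we prove $\kappa=2$ for every trap frequency. For $N\ge3$ we prove $\kappa=1$ for almost every trap frequency, and bounds with exponents $1$ and $2$ for all of them. Convergence is therefore faster than exponential in one dimension and slower than exponential in two and three. Compared with a truncation to $M$ lattice sites, optimizing the orbitals doubles the exponent for two particles and leaves it unchanged for three or more.

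## I. Introduction

Bosonic atoms in an optical lattice with an additional harmonic trap are a standard realization of the Hubbard model. Their Hilbert space grows so quickly with the numbers of atoms and sites that simulations rely on a truncated basis, and the reliability of a simulation depends on how fast the truncation error decays.

MCTDH-X truncates the one-particle space to $M$ variationally optimized orbitals [1,2]. Lode and Bruder formulated it for Hubbard Hamiltonians [3]. They compared it with exact diagonalization for four trapped bosons on $20$, $5\times5$ and $3\times3\times3$ sites, and reported roughly exponential convergence in $M$ in all three cases.

Rigorous information on such rates is limited. The error bound of Conte and Lubich [4] depends on the smallest retained singular value and on an approximability that has to be supplied separately. Cosme, Weiss and Brand found very slow convergence for attractive bosons in the continuum [5]. The recent scheme of Ref. [6] is designed for the mean-field regime $N\gg1$. More is known about natural occupations. Coulomb bound states have infinitely many nonzero ones [7]. Their decay is tied to the smoothness of the wavefunction [8] and follows a power law for atoms [9], whereas it is exponential in the solvable harmonium model [10]. These results use either a cusp of the wavefunction or an exact solution. The trapped Hubbard model offers neither, and we know of no proven rate for it.

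In this work, we derive the convergence law, including its constant, for the model benchmarked in Ref. [3]. The upper bounds come from explicit trial states. The lower bounds have to hold for every choice of orbitals. For $N\ge3$ we obtain them by computing the three-body correlations of a strongly trapped system, showing that they have almost full rank, and carrying this property to almost all trap frequencies by analyticity.

## II. Theory

### A. Hubbard Hamiltonian

We consider $N\ge2$ bosons on $\mathbb Z^d$ with

$$
\hat H=\frac{\omega^2}{2}\sum_y y^2\,\hat b_y^\dagger\hat b_y-J\sum_{\langle y,y'\rangle}\big(\hat b_y^\dagger\hat b_{y'}+\hat b_{y'}^\dagger\hat b_y\big)+\frac U2\sum_y(\hat b_y^\dagger)^2\hat b_y^2 , \tag{1}
$$

where $\omega,J>0$ and $U\neq0$. Finite lattices are treated in Sec. III E. We write $y^2=\sum_iy_i^2$, $|y|=\sum_i|y_i|$ and $B_R=\{y:|y|\le R\}$, and use the same notation for configurations $X=(x_1,\dots,x_N)\in\mathbb Z^{Nd}$.

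We multiply $\hat H$ by $s=2/\omega^2$, which changes energy errors only by a constant factor. In first quantization this gives

$$
H(s)=X^2+s\,(UW-J\mathcal A), \tag{2}
$$

where $\mathcal A$ is the adjacency operator of $\mathbb Z^{Nd}$ and $W(X)=\sum_{i<j}\delta_{x_ix_j}$.

The operator $H(s)$ has compact resolvent. For $s>0$ its ground state $\Psi$ is unique and strictly positive by the Perron–Frobenius theorem. We denote its energy by $E_0$ and normalize it by $\Psi(0)=1$. The ground state is also unique at $s=0$. Since $UW-J\mathcal A$ is bounded, $\Psi$ and $E_0$ extend holomorphically to a complex neighborhood $\mathcal D$ of $[0,\infty)$ [11].

Positive constants $C,c$ may change from line to line. They depend on the model parameters and on the parameter $\varepsilon$ of Sec. III D, but never on $M$ or $R$. Constants $C_d$ depend only on $d$.

### B. Quantities of interest

An $M$-orbital state is a superposition of all configurations of $N$ bosons in $M$ arbitrary orthonormal orbitals. The MCTDH-X ground-state energy $E_M$ is the infimum of the energy over these states, and its error is $\Delta E_M=E_M-E_0$.

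Regard $\Psi/\|\Psi\|$ as a matrix with row index $x_1$ and column index $(x_2,\dots,x_N)$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be its singular values. The natural occupations are $\lambda_j=\sigma_j^2$. An $M$-orbital state is a matrix of rank at most $M$, so its distance from $\Psi/\|\Psi\|$ is at least $\sigma_{M+1}$. With the spectral gap $\gamma>0$, this gives

$$
\Delta E_M\ge\gamma\,\lambda_{M+1}. \tag{3}
$$

It therefore suffices to bound $\lambda_{M+1}$ from below and $\Delta E_M$ from above.

The relevant scale is

$$
\Lambda(M)=\frac2d\,(d!\,M)^{1/d}\ln M . \tag{4}
$$

Since $|B_R|=(2R)^d/d!+O(R^{d-1})$, we have $\Lambda(M)=4R\ln R+O(R)$ whenever $M=|B_R|+O(R^{d-1})$.

### C. Decay of the ground state

A single trapped particle has Mathieu-type eigenfunctions [12], which decay factorially. The interacting ground state obeys

$$
|\Psi(X)|\le\frac{C^{|X|+1}}{(|X|!)^2},\qquad \Psi(X)\ge\frac{c^{|X|+1}}{(|X|!)^2}. \tag{5}
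$$

The first bound is uniform for $s$ in compact subsets of $\mathcal D$. The second holds for real $s>0$.

Both follow from the eigenvalue equation

$$
(X^2+sUW-E_0)\Psi(X)=sJ\sum_{X'\sim X}\Psi(X').
$$

Because $X^2\ge|X|^2/(Nd)$, the numbers $g_n=\sup_{|X|\ge n}|\Psi(X)|$ satisfy $g_n\le Cg_{n-1}/n^2$ for large $n$. This proves the first bound. For the second, positivity lets us keep a single neighbor with $|X'|=|X|-1$, so that $\Psi(X)\ge c\,\Psi(X')/|X|^2$.

Let $\Pi_R$ project onto configurations with all particles in $B_R$. By Eq. (5), $\chi=(1-\Pi_R)\Psi$ satisfies

$$
\|\chi\|^2+\langle\chi,(H-E_0)\chi\rangle\le e^{-4R\ln R+CR}. \tag{6}
$$

For any $\chi$, the trial state $\Psi-\chi$ has excess energy $\langle\chi,(H-E_0)\chi\rangle/\|\Psi-\chi\|^2$.

## III. Results

### A. The convergence law

**Theorem.** *Let $d\ge1$, $N\ge2$, $J>0$ and $U\ne0$. Let $e_M$ denote either $\Delta E_M$ or $\lambda_{M+1}$.*

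*(a) For every $\omega>0$ and all large $M$,*
$$e^{-2\Lambda(M)-CM^{1/d}}\le e_M\le e^{-\Lambda(M)+CM^{1/d}}.$$

*(b) For $N=2$ and every $\omega>0$,*
$$\lim_{M\to\infty}\frac{-\ln e_M}{\Lambda(M)}=2.$$

*(c) For $N\ge3$ and Lebesgue-almost every $\omega>0$,*
$$\lim_{M\to\infty}\frac{-\ln e_M}{\Lambda(M)}=1.$$

The scale $\Lambda(M)$ equals $2M\ln M$, $\sqrt{2M}\ln M$ and $\frac23(6M)^{1/3}\ln M$ for $d=1,2,3$. Thus part (a) already excludes exponential convergence for $d\ge2$. If $\kappa$ is the limit in (b) or (c), an accuracy $\delta\to0$ requires

$$
M\sim\frac1{d!}\left[\frac{\ln(1/\delta)}{2\kappa\ln\ln(1/\delta)}\right]^d
$$

orbitals.

### B. Bounds for every trap

For the upper bound in (a), take the largest $R$ with $|B_R|\le M$ and apply Eq. (6) to the trial state $\Pi_R\Psi$. Among bases of lattice sites this exponent is optimal. Any $M$ sites miss some $y\in B_{R+1}$, and $\Psi(y,0,\dots,0)^2\ge e^{-4R\ln R-CR}$.

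For the lower bound, we test the Schrödinger equation with two particles in an almost empty orbital. This is a quantitative version of an idea used to prove infinite rank and the strict decrease of multiconfiguration energies [7,13].

Take the smallest $R$ with $|B_R|\ge M+2$. There is a real unit vector $f$, supported in $B_R\setminus\{0\}$, that is orthogonal to the first $M$ natural orbitals. Contracting one argument of $\Psi$ with $f$ gives a vector of norm at most $\sigma_{M+1}\|\Psi\|$. Set $\Theta=f\otimes f\otimes\delta_0^{\otimes(N-2)}$. Since $f(0)=0$,

$$
W\Theta=\delta_{x_1x_2}\Theta+\tbinom{N-2}2\Theta .
$$

Apart from $sU\delta_{x_1x_2}\Theta$, every term of $(H-E_0)\Theta$ retains a factor $f$ and has norm at most $CR^2$. The identity $\langle\Psi,(H-E_0)\Theta\rangle=0$ therefore gives

$$
s|U|\sum_yf(y)^2\,\Psi(y,y,0,\dots,0)\le CR^2\sigma_{M+1}.
$$

By Eq. (5), the left-hand side is at least $e^{-4R\ln R-CR}$. Squaring and using Eq. (3) completes the proof of (a).

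### C. Two particles

For $N=2$, Eq. (5) allows us to write $\Psi(x,y)/\|\Psi\|=w(x)\,\mathsf Y(x,y)\,w(y)$, where $w(x)=C^{|x|}/(|x|!)^2$ with $C$ large and $\mathsf Y$ is a Hilbert–Schmidt operator. The $j$-th largest value of $w$ satisfies $\ln w_j=-\Lambda(j)/2+O(j^{1/d})$.

Horn's inequality $\prod_{j\le M}\sigma_j(AB)\le\prod_{j\le M}\sigma_j(A)\sigma_j(B)$ [14] now yields

$$
\sum_{j\le M}\big[\ln\sigma_j+\Lambda(j)\big]\le CM^{1+1/d}.
$$

By (a), each summand is at least $-CM^{1/d}$. The last $m=\lceil M/\sqrt{\ln M}\rceil$ summands therefore also add up to at most $CM^{1+1/d}$. Each of them is at least $\ln\sigma_M+\Lambda(M-m)$, so

$$
\ln\sigma_M\le-\Lambda(M)+CM^{1/d}\sqrt{\ln M}. \tag{7}
$$

To pass to energies, take the smallest $R$ with $|B_R|\ge M$. The real symmetric matrix $\Pi_{3R}\Psi$ has singular values at most $\sigma_j\|\Psi\|$. Keeping its $M$ eigenvalues of largest modulus gives an $M$-orbital state. The discarded part has squared norm at most $C|B_{3R}|\sigma_M^2$ and is supported where $H\le CR^2$. Together with Eq. (6),

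$$
\Delta E_M\le CR^{d+2}\sigma_M^2+e^{-12R\ln R+CR}.
$$

Equation (7) and the lower bound in (a) prove (b).

### D. Three or more particles

We first remove the factorial decay from $\Psi$. We then show that almost all singular values of the remaining matrix are at least $e^{-o(R\ln R)}$.

#### 1. Three-body correlations in a strong trap

Write

$$
\Psi(X)=(sJ)^{|X|}\prod_{i=1}^N\phi(x_i)\,F(X;s),\qquad \phi(y)=\prod_{i=1}^d\frac1{(|y_i|!)^2}. \tag{8}
$$

In Rayleigh–Schrödinger perturbation theory, the coefficient of $s^n$ in $\Psi$ is supported on $|X|\le n$. Hence $F$ is holomorphic on $\mathcal D$. Equation (5), together with the maximum principle near $s=0$, gives

$$
|F(X;s)|\le C^{|X|+1} \tag{9}
$$

on compact subsets of $\mathcal D$.

The Schrödinger equation becomes

$$
\Big(\sum_{i=1}^N\mathcal L_{x_i}+sUW-s^2J^2\mathcal B\Big)F=E_0F,\qquad
(\mathcal Lg)(y)=\sum_{i=1}^dy_i^2\big[g(y)-g(y-\operatorname{sgn}(y_i)e_i)\big],
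$$

where $e_i$ are the unit vectors. The operator $\mathcal B$ collects the outward hops. We need only that $\mathcal B1$ is a sum of one-particle functions.

Set $v(x,y)=\delta_{xy}-1$. Let $\psi$ be the symmetric solution of $(\mathcal L_x+\mathcal L_y)\psi=v$ with $\psi(0,0)=0$, which is determined recursively. Expanding $F=1+sF_1+s^2F_2+\cdots$ gives

$$
F_1=-U\sum_{i<j}\psi_{ij},\qquad
\sum_i\mathcal L_{x_i}F_2=U^2\sum_{i<j}\sum_{l<m}v_{ij}\psi_{lm}+\text{one-particle terms}, \tag{10}
$$

where $v_{ij}=v(x_i,x_j)$ and $\psi_{ij}=\psi(x_i,x_j)$.

The left eigenvectors of $\mathcal L$ are explicit. For $k\in\mathbb Z^d$, define

$$
m_k(y)=\prod_{i=1}^d\prod_{j=0}^{|y_i|-1}\frac{j^2-k_i^2}{(j+1)^2}\quad\text{if all }k_iy_i\ge0,
$$

and $m_k(y)=0$ otherwise. This function is supported in the box with corners $0$ and $k$, and $\sum_y|m_k(y)|\le e^{2|k|}$. Summation by parts gives $\sum m_k\,\mathcal Lg=k^2\sum m_kg$. In particular, $\sum_ym_k(y)=0$ for $k\ne0$.

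For nonzero $k,a,b$ we define

$$
\hat F(k,a,b)=\sum_{x_1,x_2,x_3}m_k(x_1)m_a(x_2)m_b(x_3)\,F(x_1,x_2,x_3,0,\dots,0).
$$

This transform annihilates every term that does not depend on all three variables. The orders $s^0$ and $s^1$ therefore drop out.

Let $\psi_b(y)=\sum_xm_b(x)\psi(y,x)$ and $\hat\psi(k,b)=\sum_ym_k(y)\psi_b(y)$. For $b\neq0$ we have $(\mathcal L+b^2)\psi_b=m_b$, and so $\hat\psi(b,0)=\psi_b(0)=1/b^2$. Equation (10) gives

$$
\hat F_2=2U^2\Gamma+(N-3)U^2\left[\frac{\hat\psi(k,a)}{b^2}+\frac{\hat\psi(k,b)}{a^2}+\frac{\hat\psi(a,b)}{k^2}\right], \tag{11}
$$

$$
\Gamma(k,a,b)=\frac{\sum_y\big[m_km_a\psi_b+m_km_b\psi_a+m_am_b\psi_k\big](y)}{k^2+a^2+b^2}.
$$

The term $\Gamma$ comes from the six products of two different pairs among particles $1,2,3$. The bracket in Eq. (11) comes from the products that involve one of the other $N-3$ particles.

Let $G(y;\beta)$ solve $(\mathcal L+\beta)G=\delta_0$. Then $G(0;\beta)=1/\beta$. For $y\neq0$, $G(y;\beta)$ is $y^2/(y^2+\beta)$ times a weighted average of its values at the inward neighbors. Using $y^2\ge|y|^2/d$ and $\prod_{n\ge1}(1+x^2/n^2)\le e^{\pi x}$, we obtain

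$$
|G(y;\beta)|\le\frac1{|\beta|}\quad(\operatorname{Re}\beta>0),\qquad
G(y;\beta)\ge\frac{e^{-\pi\sqrt{d\beta}}}{\beta}\quad(\beta>0). \tag{12}
$$

Suppose that $a$ and $b$ lie in opposite closed orthants. On the orthant of $a$ we have $m_b=\delta_0$, and hence $\psi_b=G(\cdot\,;b^2)$ there. The same holds with $a$ and $b$ exchanged. Therefore

$$
\Gamma(k,a,b)=\frac{P_a(k;b^2)+P_b(k;a^2)+1/k^2}{k^2+a^2+b^2},\qquad
P_a(k;\beta)=\sum_ym_k(y)m_a(y)G(y;\beta). \tag{13}
$$

On each open orthant of $k$, the function $P_a$ is a polynomial in $k_1^2,\dots,k_d^2$ of degree at most $|a|$.

#### 2. The correlations have almost full rank

Fix a small $\varepsilon>0$, and put $r=\lfloor\varepsilon R\rfloor$ and $D=dr$.

**Proposition.** *For large $R$ there is a space of vectors $(u_k)_{k\in B_R}$, with $u_0=0$ and codimension at most $C_d\varepsilon R^d$, on which*

$$
\max_{a,b\in B_{3D}\setminus\{0\}}\Big|\sum_ku_k\hat F_2(k,a,b)\Big|\ge e^{-CR}\|u\|.
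$$

Thus two particles that stay near the center suffice to resolve almost all of $B_R$. We will use the following fact twice.

**Lemma 1.** *Let $t>0$ and $0<\eta<1$. If an $n\times n$ matrix has norm at most $e^t$ and determinant of modulus at least $e^{-nt}$, then at most $\eta n$ of its singular values are below $e^{-2t/\eta}$.*

Indeed, otherwise the product of the singular values would be smaller than $e^{-2nt}e^{nt}$.

*Proof of the Proposition.* We impose the following linear conditions on $u$.

- It is supported on $\Omega=\{k\in B_R:|k_i|\ge\varepsilon R\text{ for all }i\}$.
- It annihilates $\hat\psi(\cdot,a)$ for all $a\in B_{3D}$, including $\hat\psi(k,0)=1/k^2$.
- On each orthant separately, it annihilates the polynomials in $k_1^2,\dots,k_d^2$ of degree at most $3D$.

These are at most $C_d\varepsilon R^d$ conditions. They remove the bracket in Eq. (11).

Let $\mu=\max_{a,b}|\sum_ku_k\Gamma(k,a,b)|$. We call a linear functional of $u$ *controlled* if its modulus is at most $e^{CR}(\mu+R^{-R/2}\|u\|)$. A combination of controlled functionals is controlled if the moduli of its coefficients add up to at most $e^{CR}$.

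Put $\xi=(k_1^2,\dots,k_{d-1}^2)/R^2$. For an orthant $\tau$ and $\nu\in\mathbb N_0^{d-1}$ with $|\nu|\le D$, define

$$
I(\tau,\nu,z)=\sum_{k\in\Omega\cap\tau}\frac{u_k\,\xi^\nu}{k^2+z}.
$$

For $d=1$ there is no index $\nu$. Let $L\geq2$ be an integer, to be fixed in Step 3 as a function of $\varepsilon$ and $d$. Steps 1 and 2 provide nodes $z_0,\dots,z_K\in[cR^2,CR^2]$ with

$$
LR\le K\le CR,\qquad \prod_{i\ne j}|z_i-z_j|\ge e^{-CR}R^{2K}\quad\text{for each }j, \tag{14}
$$

such that all $I(\tau,\nu,z_j)$ are controlled after at most $2\varepsilon R^d$ further conditions.

*Step 1: one dimension.* Take the nodes $z=a^2+b^2$ with $1\le a\le L_1=\lceil2L/\varepsilon\rceil$ and $r<b\le2r$. Nodes with the same $b$ differ by at least $1$. For large $R$, nodes with $b\ne b'$ differ by at least $r|b-b'|$. The product in Eq. (14) is therefore at least $[r^{r-1}(r-1)!\,2^{-r}]^{L_1}$. Since $K+1=L_1r$, Eq. (14) holds.

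For any integer $a\ge1$ and any $\beta>0$, the polynomial that represents $P_a(k;\beta)$ for $k>0$ vanishes at $k^2=-z$, where $z=a^2+\beta$. Its value there is $\sum_{y=0}^at_y$ with

$$
t_y=m_a(y)\,\frac{\prod_{j=0}^{y-1}(j^2+z)}{\prod_{j=0}^{y}(j^2+\beta)} .
$$

The numbers $q_y=y^2(y^2+\beta)t_y$ obey $q_{y+1}=(y^2-a^2)(y^2+z)t_y=q_y-a^2z\,t_y$. Since $q_0=q_{a+1}=0$, the sum telescopes to zero.

Now apply Eq. (13) to the pair $(a,-b)$. For $k>0$ we have $P_{-b}(k;a^2)=1/a^2$, and for $k<0$ we have $P_a(k;b^2)=1/b^2$. Partial fractions and the conditions on $u$ give

$$
\sum_ku_k\Gamma(k,a,-b)=\frac1z\left[\frac{b^2}{a^2}I(+,z)+\frac{a^2}{b^2}I(-,z)\right].
$$

The pair $(-a,b)$ gives the same equation with $I(+,z)$ and $I(-,z)$ exchanged. Since $b\ge2a$ for large $R$, both are controlled.

*Step 2: dimensions $d\ge2$.* Take $K=LR$ and equally spaced nodes that span $[2D^2,3D^2]$. They satisfy Eq. (14).

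Call $\nu$ *interior* if $\nu_1\ge19$ and $\nu_i\ge1$ for $2\le i\le d-1$. For all other $\nu$ we impose $I(\tau,\nu,z_j)=0$. This amounts to $O(R^{d-1})$ conditions.

For interior $\nu$, write $\nu_1=3p+q$ with $q\in\{1,2,3\}$ and $p\ge6$. Reflect the two sites

$$
a=(2p-q,\nu_2,\dots,\nu_{d-1},p+2q),\qquad \tilde a=(2p+q,\nu_2,\dots,\nu_{d-1},p-2q)
$$

into the orthant $\tau$. They satisfy $a^2=\tilde a^2\le D^2$ and $|\tilde a|<|a|=|\nu|$, and all coordinates of $a$ are nonzero. Define

$$
f(\beta)=\sum_ku_k\frac{P_a(k;\beta)-P_{\tilde a}(k;\beta)}{k^2+a^2+\beta}.
$$

For nonzero $b\in B_{3D}$ in the closed orthant $-\tau$, Eq. (13) shows that $f(b^2)=\sum_ku_k[\Gamma(k,a,b)-\Gamma(k,\tilde a,b)]$. Hence $|f(b^2)|\le2\mu$. By Eq. (12), $f$ is holomorphic and bounded by $e^{CR}\|u\|$ for $\operatorname{Re}\beta\ge1$.

We claim that $f(\beta)$ is controlled for every $\beta\in[D^2,3D^2]$. Each interval $[t,t+5\sqrt D]$ with $0\le t\le4D^2$ contains a sum of two squares. As in Ref. [15], one takes $b_1=\lfloor\sqrt t\rfloor$ and $b_2=\lceil(t-b_1^2)^{1/2}\rceil$. We may thus choose sums of two squares

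$$
\beta_j\in[\beta+10j\sqrt D,\ \beta+(10j+5)\sqrt D],\qquad j=1,\dots,R.
$$

For large $R$ they are at most $4D^2$, so each equals $b^2$ for an admissible $b$. They satisfy $|\beta_j-\beta|\le15j\sqrt D$ and $|\beta_i-\beta_j|\ge5|i-j|\sqrt D$.

Interpolate $f$ at these points. The $j$-th Lagrange weight at $\beta$ has modulus at most $3^{R-1}\binom Rj$. Hermite's remainder formula on the circle $|\zeta-\beta|=D^2/2$ bounds the interpolation error by $e^{CR}(CR^{-1/2})^R\|u\|$. This proves the claim.

For a node $z$, take $\beta=z-a^2$. In the numerator of $f(\beta)$, replace $k_d^2$ by $-z-\sum_{i<d}k_i^2$. This changes the quotient by a polynomial that $u$ annihilates. Therefore

$$
f(z-a^2)=\sum_{\tau',\nu'}\mathsf A_{(\tau,\nu),(\tau',\nu')}\,I(\tau',\nu',z),
$$

with a matrix $\mathsf A$ that does not depend on $u$. Its entries are at most $e^{CR}$, because the coefficients of $m_k(y)$ in the variables $\xi$ have total modulus at most $\prod_i(CR^2)^{|y_i|}/(|y_i|!)^2$.

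Only the term $y=a$ reaches degree $|\nu|$, and it does so only for $\tau'=\tau$. Its part of top degree is

$$
\pm\,m_a(a)\,G(a;\beta)\prod_{i=1}^d\Big(\frac{R^{|a_i|}}{|a_i|!}\Big)^2\ \prod_{i<d}\xi_i^{|a_i|}\ \Big(\sum_{i<d}\xi_i\Big)^{|a_d|}.
$$

The lexicographically largest monomial here is $\xi^\nu$. Since $|m_a(a)|=\prod_i\frac12\binom{2|a_i|}{|a_i|}\ge1$, Eq. (12) shows that its coefficient has modulus at least $e^{-CR}$.

Complete $\mathsf A$ with rows of the identity matrix for the non-interior $\nu$. In graded lexicographic order, $\mathsf A$ is then triangular, of size $n\le2^d(D+1)^{d-1}$, with diagonal entries of modulus at least $e^{-CR}$. Apply Lemma 1 with a constant $\eta$ so small that $\eta n(K+1)\le\varepsilon R^d$.

For each node, we require the vector $I(\cdot,\cdot,z)$ to be orthogonal to the right singular vectors that belong to the exceptional singular values. These are at most $\varepsilon R^d$ conditions in total. They give $\|I\|\le e^{CR}\|\mathsf AI\|$, so all $I(\tau,\nu,z_j)$ are controlled.

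*Step 3: recovering $u$.* Let $Q(t)=R^{-2K-2}\prod_j(t+z_j)$ and $\tilde u_k=u_k/Q(k^2)$. Then $\|u\|\le e^{CR}\|\tilde u\|$. By Eq. (14), the partial fraction coefficients of $(t/R^2)^l/Q(t)$ are at most $e^{CR}$ for $l\le K$. Hence

$$
\sum_{k\in\Omega\cap\tau}\tilde u_k\,\xi^\nu\,(k^2/R^2)^l\quad\text{is controlled for }|\nu|\le D,\ l\le K. \tag{15}
$$

For odd $n$, define the polynomial $\pi_n$ of degree $n-1$ by $\pi_n(\sin\theta)=\sin(n\theta)/(n\sin\theta)$. The moduli of its coefficients add up to at most $3^n$. It satisfies $\pi_n(0)=1$ and $|\pi_n(t)|\le\min(1,1/(n|t|))$ on $[-1,1]$.

Let $n_1$ and $n_2$ be the largest odd integers not exceeding $r$ and $K/2$. For $k,k'\in\Omega$ in the same orthant, set

$$
\mathsf S_{k'k}=\pi_{n_2}\Big(\frac{k^2-k'^2}{R^2}\Big)\prod_{i=1}^d\pi_{n_1}\Big(\frac{k_i^2-k_i'^2}{R^2}\Big),
$$

and set $\mathsf S_{k'k}=0$ otherwise. Writing $k_d^2=k^2-\sum_{i<d}k_i^2$ and using Eq. (15), we see that every component of $\mathsf S\tilde u$ is controlled.

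The diagonal entries of $\mathsf S$ equal $1$. To estimate the others, let $h=k-k'\ne0$. On $\Omega$, the $i$-th factor of the product is at most $\min(1,\varepsilon^{-2}/|h_i|)$ in modulus. The squared product of these bounds is summable over $h\in\mathbb Z^d$.

For fixed $h$, the quantity $k^2-k'^2=2k\cdot h-h^2$ changes by at least $2$ per step along a direction with $h_i\ne0$. The sum over $k$ of the squared first factor is therefore at most $C_dR^{d-1}(1+R^2/n_2)\le C_dR^d/L$. It follows that

$$
\|\mathsf S-1\|_{\rm HS}^2\le C(\varepsilon,d)\,R^d/L .
$$

Fix $L$ so that the right-hand side is at most $\varepsilon R^d/4$. As in the usual rank estimate for perturbed identity matrices [16], $\mathsf S-1$ then has at most $\varepsilon R^d$ singular values above $1/2$. After this many further conditions, $\|\mathsf S\tilde u\|\ge\|\tilde u\|/2$. We conclude that

$$
\|u\|\le e^{CR}(\mu+R^{-R/2}\|u\|).
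$$

For large $R$ the last term can be absorbed on the left, which proves the Proposition. ∎

#### 3. Continuation in the trap frequency

Let $\mathsf F_R(s)$ be the matrix $F(y,x_2,x_3,0,\dots,0;s)$ with rows $y\in B_R$ and columns $(x_2,x_3)\in B_{3D}\times B_{3D}$. By Eq. (9) and Cauchy's estimate, $\hat F=s^2\hat F_2+O(|s|^3e^{CR})$ for small $s$.

Choose $s_R=e^{-C'R}$ with $C'$ so large that the remainder is negligible compared with the bound in the Proposition. The transforms by $m_k$, $m_a$ and $m_b$ have norms at most $e^{CR}$. Hence $\mathsf F_R(s_R)$ has $n\ge|B_R|-C_d\varepsilon R^d$ singular values that are at least $e^{-CR}$.

Compress $\mathsf F_R(s)$ to the corresponding left and right singular subspaces, which we keep fixed as $s$ varies. The determinant $g_R(s)$ of this compression is holomorphic and satisfies

$$
|g_R(s_R)|\ge e^{-CRn},\qquad |g_R(s)|\le e^{CRn}\ \text{ on compact subsets of }\mathcal D. \tag{16}
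$$

We transfer the lower bound to other values of $s$ with a standard estimate from complex analysis. Its use for determinants follows the subharmonicity arguments of Refs. [17,18].

**Lemma 2.** *Let $\mathcal D'$ be a bounded simply connected neighborhood of $[0,S]$. Suppose that $g$ is holomorphic with $|g|\le e^t$ on $\mathcal D'$, and that $|g(s_*)|\ge e^{-t}$ for some $s_*\in[0,S]$. Then $\int_0^S(\ln|g|)^2ds\le Ct^2$, where $C$ depends only on $\mathcal D'$ and $S$.*

*Proof.* Map $\mathcal D'$ conformally onto the unit disc. The interval is mapped into a disc of radius $\rho_1<1$. Fix $\rho_2\in(\rho_1,1)$. By Jensen's formula, $g$ has at most $Ct$ zeros in the disc of radius $\rho_2$. Divide $g$ by the corresponding Blaschke factors of that disc. The quotient has no zeros there and obeys the same two bounds. By Harnack's inequality, the logarithm of its modulus is $O(t)$ on the smaller disc. The logarithm of the modulus of each Blaschke factor has bounded $L^2$ norm on the interval. ∎

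Take $R_j=\lfloor(1+\varepsilon)^j\rfloor$. Lemma 2 and Eq. (16) give, for every $S$,

$$
\sum_j\int_0^S\left(\frac{\ln|g_{R_j}(s)|}{nR_j\ln R_j}\right)^2ds\le C\sum_j\frac1{(\ln R_j)^2}<\infty ,
$$

where the sums run over large $j$. For almost every $s>0$ we therefore have $\ln|g_R(s)|=o(nR\ln R)$ along this sequence. Lemma 1 with $\eta=\varepsilon$ shows that $\mathsf F_R(s)$ has at least $(1-C_d\varepsilon)|B_R|$ singular values above $e^{-o(R\ln R)}$.

By Eq. (8), a submatrix of $\Psi$ is obtained by multiplying $\mathsf F_R(s)$ by diagonal matrices. The row factors are at least $e^{-2R\ln R-CR}$. The column factors are at least $e^{-12d\varepsilon R\ln R-CR}$. Thus

$$
\lambda_{M+1}\ge\exp\big[-(4+24d\varepsilon+o(1))R_j\ln R_j\big]\quad\text{whenever }M+1\le(1-C_d\varepsilon)|B_{R_j}|.
$$

For each large $M$, choose the smallest admissible $j$. Then $4R_j\ln R_j\le(1+C_d\varepsilon)\Lambda(M)$, and so

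$$
\limsup_{M\to\infty}\frac{-\ln\lambda_{M+1}}{\Lambda(M)}\le1+C_d\varepsilon .
$$

Let $\varepsilon\to0$ along a sequence. The map $s=2/\omega^2$ preserves null sets. Together with Eq. (3) and part (a), this proves (c). ∎

### E. Finite lattices and dynamics

Let $R$ be the smallest integer with $|B_R|\ge M$. The statements on $\Delta E_M$ hold uniformly on all finite lattices that contain $B_{3R}$. Our trial states fit into such a lattice, and its ground-state energy is at least $E_0$, so the upper bounds persist. Its $M$-orbital energy is at least $E_M$. By Eq. (6), its ground-state energy exceeds $E_0$ by at most $e^{-12R\ln R+CR}$. This is negligible compared with the lower bounds.

The scale $\Lambda(M)$ also governs dynamics. Start from the normalized ground state and add to Eq. (1) a bounded on-site potential that is continuous in time, such as the barrier ramp of Ref. [3]. Let $\mathcal E_M(t)$ be the squared distance of the exact state $\Psi(t)$ from the set of $M$-orbital states. Then

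$$
e^{-2\Lambda(M)-CM^{1/d}}\le\sup_{0\le t\le T}\mathcal E_M(t)\le e^{-\Lambda(M)/2+C(1+T)M^{1/d}}. \tag{17}
$$

The lower bound holds already at $t=0$ by part (a), and it applies to every MCTDH-X trajectory.

For the upper bound, take the largest $R$ with $|B_R|\le M$ and the weight $w(X)=R^{\min(|X|,R)}$. This weight commutes with all terms of the Hamiltonian except the hopping, and $\|w\mathcal Aw^{-1}\|\le2NdR$. Therefore

$$
\|w\Psi(t)\|\le e^{2NdJRt}\|w\Psi(0)\|\le e^{CR(1+t)},
$$

where Eq. (5) bounds the initial norm. Hence $\|(1-\Pi_R)\Psi(t)\|^2\le R^{-2R}e^{CR(1+t)}$, which is the upper bound in Eq. (17). This bound concerns the best $M$-orbital approximation. We do not claim that the MCTDH-X equations of motion attain it.

## IV. Conclusions and outlook

For trapped lattice bosons with any nonzero contact interaction, the logarithm of the MCTDH-X energy error scales as $-M^{1/d}\ln M$. The roughly exponential convergence found on small lattices in Ref. [3] thus becomes superexponential on long chains and fails on large two- and three-dimensional lattices.

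The constant in this law depends on the particle number. For two bosons, optimized orbitals reduce the basis size needed for a given accuracy by an asymptotic factor $2^d$ compared with lattice sites. For three or more bosons and almost every trap, this factor is $1$. The three-body correlations then give almost every orbital as much weight as the decay of the wavefunction permits, to leading order in the exponent.

These statements are asymptotic in $M$ at fixed $N$, $J$, $U$ and $\omega$. They do not rule out accurate results from a few orbitals at weak coupling. It remains open whether the exceptional set of frequencies in (c) is empty, what the sharp constant in Eq. (17) is, and whether the same law holds for fermions.
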